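\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\title{Automata with Multiplicative Outputs\\ Need No Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an automaton read words or trees and update its registers using $+$, $-$, $\times$ and $\div$, in characteristic zero. We prove that if its nonzero outputs lie in a finitely generated multiplicative group, then addition and subtraction can be eliminated without using more registers. Over a number field, and for a given group, the hypothesis is decidable and a register-minimal automaton is computable. For weighted tree automata we obtain the tree version of Reutenauer's conjecture, and we show that equivalence to an unambiguous or to a deterministic automaton is decidable.
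\end{abstract}

\section{Introduction}

This paper is about minimizing automata that compute with numbers, when their updates need not be linear and their inputs need not be words. We consider \emph{arithmetic automata}: bottom-up tree automata with a finite control and finitely many registers, updated by arbitrary rational functions. They include weighted word automata, weighted tree automata~\cite{BR} and polynomial automata~\cite{BDSW}.

Our starting point is the work of Colcombet and Petri\c{s}an~\cite{CP}. They trade registers of a weighted automaton for finite control, by replacing its state space with the least finite union of subspaces that covers the reachable vectors. They left open how to compute this union, related it to the problem of deciding whether a weighted automaton can be made deterministic, and pointed to trees as a further direction.

For linear automata on words these questions have been answered. Bell and Smertnig, who call the union the \emph{linear hull}, used it to prove a conjecture of Reutenauer: a weighted automaton can be made unambiguous exactly when its nonzero outputs lie in a finitely generated multiplicative group~\cite{BS1}. Series with this property are called \emph{P\'olya series}. The hull is computable~\cite{HOPW,BS2}, which decides determinizability and unambiguity~\cite{BS2} and gives the least number of registers~\cite{BLR}. For nonlinear updates, however, the corresponding object is the Zariski closure of the reachable set, and it is not computable~\cite{HOPW}.

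We show that P\'olya series nevertheless have a complete and effective theory in the nonlinear setting. Let $\Gamma$ be a finitely generated subgroup of $K^\times$, where $K$ has characteristic zero.
\begin{itemize}
\item An arithmetic automaton with $n$ registers and outputs in $\Gamma\cup\{0\}$ is equivalent to one with at most $n$ registers that only multiplies and divides (Theorem~\ref{thm:main}).
\item Over a number field, one can decide whether all outputs lie in $\Gamma\cup\{0\}$. If they do, one can compute an equivalent automaton with the least number of registers among \emph{all} arithmetic automata. One can also decide whether some weighted automaton, or some deterministic one, computes the series (Theorem~\ref{thm:effective}). For instance, it is decidable whether a polynomial automaton outputs only powers of two. The group has to be given: without it, being P\'olya is undecidable (Theorem~\ref{thm:undecidable}).
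\item A weighted tree automaton computes a P\'olya series if and only if it is equivalent to an unambiguous one (Theorem~\ref{thm:unambiguous}). Over a number field this is decidable without knowing the group, and so is determinizability (Corollary~\ref{cor:trees}).
\end{itemize}

As in~\cite{BS1}, the arithmetic input is the finiteness theorem for unit equations. We apply it to the irreducible pieces of the reachable set and to their products. The pieces are never computed. They serve to show that a simple equivalent automaton exists, and that automaton can then be found by search.

Section~\ref{sec:example} explains the idea on an example, and Section~\ref{sec:automata} fixes the definitions. Addition is eliminated in Section~\ref{sec:elimination}. Section~\ref{sec:linear} treats weighted tree automata, and Section~\ref{sec:effective} uses it to make the nonlinear results effective. Section~\ref{sec:conclusion} discusses related work and the limits of the results.

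\section{An automaton that adds for nothing}\label{sec:example}

\para{A running example.}
Consider trees with two kinds of leaves, a unary symbol and a binary symbol. The automaton has one register. The leaves set it to $3$ and to $2$, and the unary update, the binary update and the output are
\[
x\mapsto\frac{x^2+1}{2x},\qquad (x,y)\mapsto\frac{xy+1}{x+y},\qquad x\mapsto\frac{x+1}{x-1}.
\]
The register stays above $1$, so no division by zero occurs. Every output has the form $2^i3^j$. The reason is a change of coordinate: in terms of $u=(x+1)/(x-1)$, the leaves give $2$ and $3$, and the updates are $u\mapsto u^2$ and $(u,v)\mapsto uv$.

\para{Why finite control is needed.}
A change of coordinates is not always enough. The update $x\mapsto1-x$, started at $0$, outputs only $0$ and $1$. Here the reachable set has two pieces, and the register should become one bit of control. In general the reachable set is glued from finitely many irreducible pieces, as the state spaces of~\cite{CP} are glued from subspaces. Each piece needs its own coordinates.

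\para{Where the coordinates come from.}
Every way of continuing the input defines a rational function on a piece, namely the final output. We show that these functions generate a finitely generated group, and we store the values of a basis in the registers. At a binary node we need one more fact: on a product of two pieces, such a function is a function of the left argument times a function of the right argument.

\section{Arithmetic automata}\label{sec:automata}

Throughout, $K$ is a field of characteristic zero, $\Gamma\le K^\times$ is finitely generated, and $\Gamma_0=\Gamma\cup\{0\}$. Trees are finite terms over a finite ranked alphabet. Words are the case of one leaf symbol and unary symbols. A \emph{context} $c$ is a tree with one hole $\square$, and $c[t]$ is obtained by putting $t$ in the hole. A \emph{series} is a map $f$ from trees to $K$, and we write $f_c(t)=f(c[t])$.

\begin{definition}[arithmetic automaton]
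An \emph{arithmetic automaton} with $n$ registers has a finite set of states. For each symbol of arity $k$ and each $k$-tuple of states, it has a target state and $n$ fractions of polynomials over $K$ in $kn$ variables. Each state has an output fraction in $n$ variables. Evaluating a tree $t$ bottom-up gives a state, a vector $x(t)\in K^n$ and an output $f(t)$. We require that no denominator vanishes on any tree.

The automaton is \emph{polynomial} if all denominators are $1$. It is \emph{monomial over $\Gamma$} if each update has the form $\gamma\prod_i x_i^{k_i}$ with $\gamma\in\Gamma$ and $k_i\in\Z$, and each output has this form or is $0$.
\end{definition}

In algorithms the condition on denominators is a promise. It always holds for polynomial and for monomial automata.

\begin{definition}[weighted and hybrid automata]
A \emph{weighted automaton} consists of a finite-dimensional space $V$, a multilinear map $\sigma\colon V^k\to V$ for each symbol $\sigma$ of arity $k$, and an output form in $V^*$. Given a basis, the output is the sum of the weights of the \emph{runs}, that is, of the labellings of the tree by basis vectors. The automaton is \emph{unambiguous} if each tree has at most one run of nonzero weight, output weight included.

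A \emph{hybrid automaton} has a deterministic finite control, a vector space for each state, multilinear updates and linear outputs. Its \emph{dimension} is the largest dimension of these spaces. Hybrid automata of dimension at most $1$ are the (bottom-up) \emph{deterministic} weighted automata.
\end{definition}

The next quantity depends only on the series. It will turn out to be the least number of registers.

\begin{definition}[multiplicative dimension]\label{def:rho}
Let $\rho(f)$ be the least $r$ for which the set of trees has a finite partition such that, on each part,
\begin{enumerate}
\item every $f_c$ is identically zero or nowhere zero, and
\item the nowhere zero $f_c$ generate, modulo constants, a multiplicative group of torsion-free rank at most $r$.
\end{enumerate}
\end{definition}

If a monomial automaton with $r$ registers computes $f$, then the partition by states shows that $\rho(f)\le r$.

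\section{Eliminating addition}\label{sec:elimination}

\subsection{Multiplicative functions}

We use the following theorem of Evertse and of van der Poorten and Schlickewei; see~\cite{ESS}.

\begin{theorem}[unit equations]\label{thm:unit}
Let $a_1,\dots,a_m\in K^\times$. Up to a common scalar factor, the equation $a_1\gamma_1+\dots+a_m\gamma_m=0$ has finitely many solutions in $\Gamma^m$ in which no nonempty proper subsum vanishes.
\end{theorem}

Subsets of $K^n$ carry the induced Zariski topology. Each subset is a finite union of irreducible, relatively closed subsets. Products of irreducible sets are irreducible, and so are their images under everywhere defined rational maps.

For an irreducible $X\subseteq K^n$, let $\OO(X)$ be the ring of functions $p/q$ on $X$, where $p,q$ are polynomials and $q$ has no zero on $X$. This is a localization of an affine domain, hence a Noetherian domain. Its fraction field $L$ is finitely generated over $K$, of transcendence degree at most $n$.

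Call $\varphi\in\OO(X)$ \emph{multiplicative} if it is not the zero function and its values lie in $\Gamma_0$. Products of multiplicative functions are multiplicative. Let $G\le L^\times$ be the group they generate, so that each element of $G$ is a quotient of two of them.

\begin{lemma}\label{lem:independent}
Pairwise non-proportional elements of $G$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
After clearing denominators we may assume that the elements are multiplicative functions. Take a shortest nontrivial relation $\sum_{i=1}^m a_i\varphi_i=0$. No nonempty proper subsum is the zero function, so the product $P$ of all these subsums is nonzero. By Theorem~\ref{thm:unit}, $\varphi_1/\varphi_2$ takes finitely many values $b_j$ at the points where $P$ does not vanish. Thus $P\prod_j(\varphi_1-b_j\varphi_2)=0$. Since $\OO(X)$ is a domain, $\varphi_1$ and $\varphi_2$ are proportional, a contradiction.
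\end{proof}

\begin{lemma}\label{lem:finite}
Let $X\subseteq K^n$ be irreducible.
\begin{enumerate}
\item $G\cap K^\times=\Gamma$, and $G/\Gamma$ is free abelian of rank at most $n$.
\item Only finitely many subsets of $X$ are zero sets of multiplicative functions.
\item For each $d$, there are up to scalars only finitely many multiplicative functions $p/q$ with $\deg p,\deg q\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g=\varphi/\psi\in G$. If $g$ is constant, evaluating at a point where $\psi\ne0$ shows $g\in\Gamma$. If $g$ is algebraic over $K$, it takes finitely many values $b_j$ where $\psi\neq0$. Then $\psi\prod_j(\varphi-b_j\psi)=0$, so $g$ is constant. In particular $G/\Gamma$ is torsion-free.

If $g_1,\dots,g_r$ are independent in $G/\Gamma$, their monomials are pairwise non-proportional. By Lemma~\ref{lem:independent} the $g_i$ are algebraically independent, so $r\le n$. Take $r$ maximal, and put $G'=\langle\Gamma,g_1,\dots,g_r\rangle$ and $F=K(g_1,\dots,g_r)$. Every element of $G$ has a power in $G'$ and is therefore algebraic over $F$. Representatives of distinct cosets of $G'$ are linearly independent over $F$: clear denominators in a relation, expand it, and apply Lemma~\ref{lem:independent}. As $L$ is finitely generated, the algebraic closure of $F$ in $L$ is finite over $F$. So $G/G'$ is finite and $G$ is finitely generated.

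(2) Write each of finitely many generators of $G$ as a quotient of multiplicative functions, and let $D\neq0$ be the product of all these functions. Every multiplicative $\varphi$ is a unit of $\OO(X)[1/D]$, so it divides a power of $D$. By Krull's principal ideal theorem, the minimal primes over $\varphi$ have height one. They contain $D$, so they are among the finitely many minimal primes over $D$. They also determine the zero set of $\varphi$.

(3) An element $g\in G\setminus\Gamma$ is transcendental over $K$. Extending the $g$-adic valuation of $K(g)$ gives a valuation $v$ of $L$, trivial on $K$, with $v(g)\neq0$. Value groups are torsion-free and $G/\Gamma$ has finite rank, so finitely many such valuations together separate the elements of $G/\Gamma$. Each of them takes finitely many values on the polynomial functions of degree at most $d$, because elements of distinct valuations are linearly independent over $K$. The claim follows.
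\end{proof}

\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_k$ be irreducible, and let $F\in\OO(X_1\times\dots\times X_k)$ take its values in $\Gamma_0$. Then $F(x_1,\dots,x_k)=F_1(x_1)\cdots F_k(x_k)$ for some functions $F_i\colon X_i\to K$.
\end{lemma}

\begin{proof}
We may assume $F\ne0$ and $k\geq2$. Put $Y=X_2\times\dots\times X_k$. The sections $F(\cdot,y)$ have numerators and denominators of bounded degree. By Lemma~\ref{lem:finite}(3), each is a scalar multiple of one of finitely many multiplicative functions $\varphi_j$. The set of $y$ with $F(\cdot,y)\in K\varphi_j$ is closed, since it is defined by the equations $F(x,y)\varphi_j(x')=F(x',y)\varphi_j(x)$. As $Y$ is irreducible, a single $\varphi_j$ works for all $y$. Choose $s$ with $\varphi_j(s)\ne0$. Then $F(x,y)=\varphi_j(x)F(s,y)/\varphi_j(s)$, and we apply induction to $F(s,\cdot)$.
\end{proof}

\subsection{The monomial automaton}

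\begin{theorem}\label{thm:main}
Let $f$ be computed by an arithmetic automaton with $n$ registers, and suppose that its values lie in $\Gamma_0$. Then $\rho(f)\le n$, and $f$ is computed by a monomial automaton over $\Gamma$ with $\rho(f)$ registers.
\end{theorem}

\begin{proof}
\emph{Pieces.} For each state $q$, decompose the set of vectors $x(t)$, for $t$ of state $q$, into irreducible components. We call these components \emph{pieces}; each piece remembers its state. An update maps a product of pieces onto an irreducible set, hence into some piece. Fixing one such piece each time gives a deterministic bottom-up automaton that assigns to every tree $t$ a piece $X(t)\ni x(t)$.

Let $X$ be a piece and $c$ a context. Composing the updates along $c$ with the output gives a function $\varphi_c\in\OO(X)$ with $\varphi_c(x(t))=f_c(t)$. Every point of $X$ is reached by a tree, so $\varphi_c$ is zero or multiplicative. Let $G_X$ be the group generated by $\Gamma$ and the nonzero $\varphi_c$. Let $r$ be the largest rank of $G_X/\Gamma$ over all pieces. By Lemma~\ref{lem:finite}(1), $r\le n$.

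\emph{States.} Write $t\approx t'$ if, for all $c$, $f_c(t)=0$ exactly when $f_c(t')=0$. This is a congruence, and it has finite index by Lemma~\ref{lem:finite}(2). The new state of $t$ is the pair $p=(X(t),[t]_\approx)$, which can be computed bottom-up. We keep only the pairs that occur. Let $C_p$ be the set of contexts $c$ such that $f_c(t)\ne0$ for the trees $t$ of state $p$.

\emph{Registers.} Let $p$ have piece $X$, and let $G_p\le G_X$ be generated by $\Gamma$ and the $\varphi_c$ with $c\in C_p$. For $t$ of state $p$, none of these generators vanishes at $x(t)$. So evaluation at $x(t)$ is a homomorphism $G_p\to\Gamma$. Choose at most $r$ elements of $G_p$ forming a basis of $G_p/\Gamma$. The new registers of $t$ hold their values at $x(t)$, and unused registers hold $1$. By construction, uniformly over the trees $t$ of state $p$:
\begin{itemize}
\item[(a)] each $f_c(t)$ with $c\in C_p$ is a monomial over $\Gamma$ in the registers of $t$;
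\item[(b)] each register of $t$ is a monomial over $\Gamma$ in finitely many such $f_c(t)$.
\end{itemize}

\emph{Updates.} At a leaf the registers are constants in $\Gamma$. Now let $\sigma$ have arity $k\ge1$ and send the states $p_1,\dots,p_k$ to $p$. Fix a tree $s_i$ of each state $p_i$, and let $c\in C_p$. Put
\[
\kappa=f_c(\sigma(s_1,\dots,s_k))\in\Gamma,\qquad
c_i=c[\sigma(s_1,\dots,s_{i-1},\square,s_{i+1},\dots,s_k)].
\]
Since $f_{c_i}(s_i)=\kappa\neq0$, we have $c_i\in C_{p_i}$. The composite of the update of $\sigma$ with $\varphi_c$ is a $\Gamma_0$-valued function on the product of the pieces of $p_1,\dots,p_k$. Lemma~\ref{lem:product} applies to it and gives, for all trees $t_i$ of state $p_i$,
\[
f_c(\sigma(t_1,\dots,t_k))=\kappa^{1-k}\,f_{c_1}(t_1)\cdots f_{c_k}(t_k).
\]
By (a) and (b), the registers of $\sigma(t_1,\dots,t_k)$ are therefore fixed monomials in those of the $t_i$. The output in state $p$ is $0$ if $\square\notin C_p$, and is given by (a) otherwise. We have built a monomial automaton for $f$ with $r$ registers, so $\rho(f)\le r$.

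\emph{Minimality.} Take a partition that realizes $\rho(f)$, and a piece $X$ with state $q$. By irreducibility there is a part $Y$ such that the points of $X$ reached by trees of $Y$ of state $q$ are dense in $X$. If $\varphi_c\ne0$ on $X$, then $f_c$ is not identically zero on $Y$, so it is nowhere zero there. Hence any $\rho(f)+1$ of the nonzero $\varphi_c$ satisfy a nontrivial multiplicative relation modulo constants on a dense subset of $X$. After clearing negative exponents, the relation holds on all of $X$. Thus $r\le\rho(f)$.
\end{proof}

So $\rho(f)$ is the least number of registers of any arithmetic automaton for $f$, even over a larger field. The construction reaches this minimum whichever automaton it starts from. The theorem also shows that the support of $f$ is a regular tree language.

\section{Glued vector spaces over trees}\label{sec:linear}

\subsection{Determinism and unambiguity}

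A subset $X$ of a finite-dimensional space is contained in a least finite union of subspaces~\cite{CP,BS1}. We call this union the \emph{hull} of $X$, and its maximal subspaces the \emph{components}.

\begin{lemma}\label{lem:hull}
If a multilinear map sends $X_1\times\dots\times X_k$ into $X$, then it sends every product of components of the hulls of the $X_i$ into one component of the hull of $X$.
\end{lemma}

\begin{proof}
The preimage of a finite union of subspaces under a linear map is again such a union. So we may replace the $X_i$ by their hulls, one argument at a time, and the image stays in the hull of $X$. A product of subspaces is Zariski irreducible, so its image lies in a single component.
\end{proof}

Fix a weighted automaton on $V$ computing $f$. Let $X\subseteq V$ be the set of vectors $x(t)$. Let $Y\subseteq V^*$ be the set of forms $y_c$ obtained by composing a context with the output, so that $y_c(x(t))=f_c(t)$. Write $V_i$ for the components of the hull of $X$, and $W_l$ for those of the hull of $Y$. The automaton is \emph{observable} if $Y$ spans $V^*$. This can be achieved effectively by passing to $V/Y^\perp$.

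\begin{lemma}\label{lem:dimension}
For an observable automaton, $\max_i\dim V_i$ is the least dimension of a hybrid automaton computing $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hull}, the $V_i$ carry a hybrid automaton for $f$. Conversely, each space of a hybrid automaton for $f$ maps linearly to the space of functions on contexts, by taking outputs. The space $V$ embeds in the same way. In both cases the vector of $t$ goes to $c\mapsto f_c(t)$. So a hybrid automaton of dimension $k$ yields a finite cover of $X$ by subspaces of dimension at most $k$.
\end{proof}

\begin{theorem}\label{thm:unambiguous}
For a series $f$ computed by a weighted tree automaton, the following are equivalent.
\begin{enumerate}
\item $f$ is a P\'olya series.
\item The pairing between $V_i$ and $W_l$ has rank at most $1$, for all $i$ and $l$.
\item $f$ is computed by an unambiguous weighted tree automaton.
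\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Decompose $X$ and $Y$ into Zariski irreducible sets. By Lemma~\ref{lem:product}, the pairing has rank at most $1$ on the product of any two of these sets, hence also on their spans. The spans cover the hulls, so each component lies in one of them.

(2)$\Rightarrow$(3). We use Lemma~\ref{lem:hull} twice. For each $\sigma$ and $i_1,\dots,i_k$, choose $i$ with $\sigma(V_{i_1},\dots,V_{i_k})\subseteq V_i$. Given also $l$ and a position $p$, choose $l_p$ such that
\[
y\circ\sigma(x_1,\dots,x_{p-1},\square,x_{p+1},\dots,x_k)\in W_{l_p}
\quad\text{for all }y\in W_l,\ x_j\in V_{i_j}.
\]
Finally choose a component $W_{l_0}$ that contains the output form.

The spaces $E_{i,l}=V_i/(V_i\cap W_l^\perp)$ have dimension at most $1$. By the choice of the $l_p$, the map $\sigma$ induces a multilinear map $E_{i_1,l_1}\times\dots\times E_{i_k,l_k}\to E_{i,l}$. The output induces a form on each $E_{i,l_0}$. Take these as the only blocks of an automaton on $\bigoplus E_{i,l}$.

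Let $i(t)$ be the index that our choices assign to $t$. By induction, the new vector of $t$ is the sum over $l$ of the classes of $x(t)$ in $E_{i(t),l}$. So the new automaton computes $f$. In a run of nonzero weight, the indices $i$ are determined bottom-up, and then the indices $l$ are determined top-down from $l_0$. The automaton is therefore unambiguous.

(3)$\Rightarrow$(1). Every nonzero output is a product of weights of the automaton.
\end{proof}

\subsection{Computing the hull}

\begin{theorem}\label{thm:hull}
Over a number field, the hull of the reachable set of a weighted tree automaton is computable.
\end{theorem}

Let $H$ be this hull, and let $n=\dim V\geq1$. Choose $N\ge n$ such that $\zeta^N=1$ for every root of unity $\zeta$ of degree at most $n^2$ over $K$. For $A\in\End(V)$, the ratio of two distinct nonzero eigenvalues of $A^N$ is then never a root of unity. We approximate $H$ from below.

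\begin{definition}[derivable spaces]
The \emph{derivable} subspaces of $V$ and of $\End(V)$ form the least family that contains $K\cdot\mathrm{id}$ and is closed under taking subspaces and under the following rules.
\begin{enumerate}
\item If $U_1,\dots,U_k\subseteq V$ are derivable, with $k\ge0$, then so is $\spn\sigma(U_1,\dots,U_k)$. For each position of the hole, so is the span of the maps $\sigma(u_1,\dots,\square,\dots,u_k)$ with $u_j\in U_j$.
\item If $\A,\B\subseteq\End(V)$ and $U\subseteq V$ are derivable, then so are $\spn\A\B$ and $\spn\A U$.
\item If a map $A$ lies in a derivable space, then $\spn\{A^{Nm}:m\ge1\}$ is derivable.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
Every derivable $U\subseteq V$ lies in $H$. Every map in a derivable $\A\subseteq\End(V)$ sends $H$ into $H$.
\end{lemma}

\begin{proof}
We use induction on derivations. Rules 1 and 2 follow from Lemma~\ref{lem:hull}; for a span of maps, apply it after fixing the argument $x\in H$.

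For rule 3, let $x\in H$. The map $A$ sends each component into a component. So $A^{Nm}x$ lies in a fixed $V_i$ for all $m$ in some infinite arithmetic progression. Let $y$ be a form that vanishes on $V_i$. For $m\ge1$, the sequence $y(A^{Nm}x)$ is an exponential polynomial whose bases remain distinct on the progression. It vanishes there, so it is zero. Hence $A^{Nm}x\in V_i$ for all $m\ge1$.
\end{proof}

Let $M$ be the union of the derivable subspaces of $\End(V)$. It is a monoid. Call $x\in M$ \emph{stable} if $\rk x^2=\rk x$. In that case the projection onto $\im x$ along $\ker x$ lies in $M$, by rule 3 and the Cayley--Hamilton theorem.

\begin{lemma}\label{lem:group}
For an idempotent $e\in M$, the set $M_e=\{g\in eMe:\rk g=\rk e\}$ is a group, and it is covered by finitely many derivable spaces.
\end{lemma}

\begin{proof}
For $g\in M_e$, the space given by rule 3 contains $e$ and the inverse of $g^N$ in $e\End(V)e$. So $M_e$ is a group.

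Among the derivable subspaces of $e\End(V)e$ that contain $e$, take $\A$ of largest dimension. If $\B$ is any such space, then $\spn\A\B$ contains both $\A$ and $\B$, so it equals $\A$. It follows that $\A$ is an algebra, that $M_e$ normalizes it, and that it contains $g^N$ for all $g\in M_e$. Thus $M_e/\A^\times$ has exponent dividing $N$.

Over $\overline K$, the units of $\A\otimes\overline K$ form a closed subgroup of a general linear group. The quotient of its normalizer by this subgroup is a linear algebraic group~\cite[Theorem~6.8]{Borel}, and $M_e/\A^\times$ embeds in it. By Burnside's theorem, a linear group of finite exponent in characteristic zero is finite. So finitely many spaces $g\A$ cover $M_e$.
\end{proof}

\begin{lemma}\label{lem:shorten}
There are an integer $B$ and a finite union $\G$ of derivable subspaces of $\End(V)$ with the following property. In any product of $B$ elements of $M$, some block of at least two consecutive factors can be replaced by one element of $\G$ without changing the product.
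\end{lemma}

\begin{proof}
If $x$ has rank $r$, then $\Lambda^rx$ has rank one, say $\omega\mapsto v_x(\omega)u_x$. For $x,y$ of rank $r$ and any $a$,
\[
\rk(xay)=r\iff v_x\bigl((\Lambda^ra)u_y\bigr)\ne0 .
\]
Write $x\leadsto y$ if this holds for some $a\in M$. On the stable elements of $M$ of rank $r$ this is a preorder. List representatives of its classes in an order compatible with it. The matrix $(v_x(u_y))$ is then triangular with nonzero diagonal, so there are at most $\binom nr$ classes.

Choose an idempotent $e$ in each class. Choose a finite $P_e\subseteq M$ such that the vectors $(\Lambda^rp)u_e$ and the forms $v_e\circ\Lambda^rp$, for $p\in P_e$, span the same spaces as they do for $p\in M$. By Lemma~\ref{lem:group}, the sets $P_eM_eP_e$ are covered by a finite union $\G$ of derivable spaces.

Consider a long product. Colour each block by its rank together with its class, or with the mark ``unstable''. Let $m=2^n+2$. For $B$ large, Ramsey's theorem gives consecutive blocks $x_1,\dots,x_m$ such that all products $x_i\cdots x_j$ have the same colour, of rank $r$ say. Suppose that they are unstable. Then $v_{x_j}(u_{x_i})=0$ for $i\le j$, while $v_{x_i}(u_{x_{i+1}})\ne0$. This is a nonsingular triangular matrix of size $m-1>\binom nr$, which is impossible. So all these products lie in the class of some $e$.

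Put $x=x_1$, $y=x_2x_3$ and $x'=x_4$. There are $a,b\in M$ and $p,p'\in P_e$ such that $eax$, $xpe$, $ep'x'$ and $x'be$ have rank $r$. Then
\[
h=eaxpe,\qquad h'=ep'x'be,\qquad w=eaxyx'be
\]
belong to $M_e$. With $g=h^{-1}wh'^{-1}\in M_e$ we have
\[
ea\cdot x(pgp')x'\cdot be=hgh'=ea\cdot xyx'\cdot be.
\]
The map $ea$ is injective on $\im x$, and $x'be$ has the same image as $x'$. Hence $x(pgp')x'=xyx'$, and $y$ can be replaced by $pgp'\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Allow trees to have extra unary nodes, labelled by elements of $\G$ and evaluated by applying the label. The value of such a tree lies in a derivable space. Given $x\in X$, take such a tree with value $x$ and with as few nodes as possible. Along any branch, each inner node together with its side subtrees acts as an element of $M$. By Lemma~\ref{lem:shorten} and minimality, no branch has $B$ inner nodes.

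So these minimal trees have finitely many shapes, if for each extra node we record only a subspace of $\G$ that contains its label. The values of one shape lie in one derivable space. Thus finitely many derivable spaces cover $X$, and by Lemma~\ref{lem:sound} their union is $H$.

The algorithm enumerates the derivable subspaces of $V$. It stops when, for every symbol, each product of listed spaces is mapped into a listed space. At that point the union contains $X$ and lies in $H$, so it equals $H$. By Lemma~\ref{lem:hull}, the test succeeds once the union has reached $H$.
\end{proof}

\begin{corollary}\label{cor:trees}
Given a weighted tree automaton over a number field, one can compute an equivalent hybrid automaton of least dimension. One can decide whether it is equivalent to a deterministic automaton, and whether it is equivalent to an unambiguous one, and construct these when they exist.
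\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dimension} and Theorems~\ref{thm:unambiguous} and~\ref{thm:hull}, it only remains to compute the hull of $Y$. Work on $V\oplus V^*$ with the original operations, the output form as a new constant, and the multilinear operations $(y,(x_j)_{j\neq p})\mapsto y\circ\sigma(x_1,\dots,\square,\dots,x_k)$. Extend each operation by zero on the other summands. The reachable set is $X\cup Y$, possibly with $0$, and Theorem~\ref{thm:hull} applies.
\end{proof}

\section{Effective minimization}\label{sec:effective}

\subsection{When the group is given}

\begin{theorem}\label{thm:effective}
Let $K$ be a number field. Given an arithmetic automaton and generators of $\Gamma$, one can decide whether its series $f$ takes all its values in $\Gamma_0$. If it does, one can
\begin{enumerate}
\item compute $\rho(f)$, and a monomial automaton for $f$ with that many registers;
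\item decide whether a weighted automaton computes $f$, in which case an unambiguous one does;
\item decide whether a deterministic weighted automaton computes $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Finding a monomial automaton.} Equivalence of arithmetic automata is decidable by the method of Seidl, Maneth and Kemper~\cite{SMK}, which we recall. Storing numerators and denominators separately reduces the problem to testing whether a polynomial automaton always outputs zero. If it does not, some tree shows this. If it does, the ideals $I_q$ of the reachable sets form a finite certificate. Namely, the output of $q$ lies in $I_q$, and each update from $q_1,\dots,q_k$ to $q$ pulls $I_q$ back into the ideal generated by the $I_{q_i}$ in separate variables. Any family of ideals with these properties proves that the output is zero, and the properties can be checked with Gr\"obner bases.

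Membership in $\Gamma$ is decidable, because multiplicative relations between algebraic numbers are computable~\cite{Masser}. We search in parallel for a tree whose output is outside $\Gamma_0$ and for an equivalent monomial automaton over $\Gamma$. By Theorem~\ref{thm:main}, exactly one search succeeds. Suppose that it is the second, and that the automaton found has $r$ registers and only reachable states.

\emph{Exponents of the registers.} Compute a decomposition $\Gamma\cong\mu\times\Z^s$ with $\mu$ finite. The $\Z^s$-parts of the registers of $t$ form a matrix $E(t)\in\Z^{r\times s}$. Each update acts on these matrices as $E=b+\sum_iA_iE_i$, with integer matrices $b$ and $A_i$. This is the restriction to $\lambda_i=1$ of the multilinear map
\[
(\lambda_i,E_i)_i\longmapsto\Bigl(\prod_i\lambda_i,\ \ b\prod_i\lambda_i+\sum_iA_iE_i\prod_{j\ne i}\lambda_j\Bigr).
\]
Using one summand per state, we obtain a weighted automaton over $\Q$. Theorem~\ref{thm:hull} then computes, for each state $q$, the least finite union of affine subspaces that contains the $E(t)$ for $t$ of state $q$. For a component $S$ of this union, let $D_S$ be its direction space.

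For a row vector $k\in\Z^r$, write $x^k$ for the corresponding monomial in the registers. We need two facts.
\begin{itemize}
\item[(i)] Partition the trees by their state, by a chosen component $S\ni E(t)$, and by the $\mu$-parts of their registers. On each part, $x^k$ is constant whenever $kD_S=0$.
\item[(ii)] Take any finite partition of the trees, and any $q$ and $S$. There is a part such that, if $x^k$ is constant on its trees of state $q$, then $kD_S=0$.
\end{itemize}
Fact (i) is immediate. For (ii), the matrices $E(t)\in S$ of the trees of state $q$ in some part must span $S$ affinely. Otherwise $S$ could be replaced in the cover by finitely many proper subspaces.

\emph{Exponents of the contexts.} On the trees of state $q$, each $f_c$ is zero or has the form $\kappa_cx^{k_c}$. Let $R_{q,S}$ be the set of linear maps $D\mapsto k_cD$ on $D_S$, for the contexts of the second kind. Facts (i) and (ii) give three characterizations.

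First, $\rho(f)=\max_{q,S}\dim\spn R_{q,S}$. Here (i) gives the upper bound and (ii) the lower bound.

Second, a weighted automaton computes $f$ if and only if every $R_{q,S}$ is finite. If these sets are finite, then on each part of (i) there are finitely many $f_c$ up to scalars. So the matrix $(f_c(t))$ has finite rank, and this characterizes the series of weighted tree automata~\cite{BLB}. Conversely, given a weighted automaton, partition the trees by a component $V_i\ni x(t)$. By Theorem~\ref{thm:unambiguous}(2), there are finitely many $f_c$ up to scalars on each part, and (ii) applies.

Third, a deterministic weighted automaton computes $f$ if and only if every $R_{q,S}$ has at most one element. Indeed, by Lemma~\ref{lem:dimension}, determinism amounts to the existence of a finite partition on each part of which the $f_c$ span a space of dimension at most one. Facts (i) and (ii) apply as before.

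\emph{Deciding the conditions.} The vector $k_c$ is the exponent vector of the output, multiplied by the matrices $A_i$ along the path from the root to the hole. Since all states are reachable, the possible paths form a regular word language. So $R_{q,S}$ is the set of values of a vector-valued weighted word automaton on a regular language. Its linear and affine spans are computable by linear algebra, and its finiteness is decidable~\cite{Jacob,MS}. Once $\rho(f)$ is known, we search for an equivalent monomial automaton with $\rho(f)$ registers, which exists by Theorem~\ref{thm:main}.
\end{proof}

The monomial automaton also shows whether $0$ is an output. So one can equally decide whether all outputs lie in $\Gamma$.

\subsection{When the group is not given}

The following reduction adapts the simulation of reset nets by polynomial updates in~\cite{BDSW,HOPW}.

\begin{theorem}\label{thm:undecidable}
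For polynomial word automata over $\Q$, the following properties are undecidable: computing a P\'olya series, being equivalent to an unambiguous weighted automaton, and being equivalent to a deterministic one.
\end{theorem}

\begin{proof}
Consider a nondeterministic machine with a finite control and counters $c_i\in\mathbb N$. Each transition increments, decrements or resets one counter, and a decrement is blocked at zero. It is undecidable whether finitely many configurations are reachable~\cite{DFS}.

Our automaton reads a sequence of transitions, and outputs $0$ if the sequence is not a path of the control. It stores the counters and a register $z$, initially $1$. Just before decrementing $c_i$, it multiplies $z$ by $c_i$. Its output is $z(1+\sum_ic_i)$. Thus $z$ is a positive integer on legal runs and is $0$ on all other paths.

If finitely many configurations are reachable, they are the states of an equivalent deterministic weighted automaton, and all three properties hold. Otherwise $1+\sum_ic_i$ is unbounded on legal runs and increases by at most one in each step. Then every large prime divides some nonzero output, and all three properties fail.
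\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that an arithmetic automaton with multiplicative outputs is a monomial automaton in other coordinates, up to finite control. Once the group is known, it can be minimized effectively.

The closest work is that of Bell and Smertnig. Theorem~\ref{thm:unambiguous} for words is their main result in~\cite{BS1}, where it is proved in every characteristic, and Lemma~\ref{lem:independent} follows their use of unit equations. Corollary~\ref{cor:trees} for words is in~\cite{BS2,BLR}. For a single rational map, that is, for a one-letter alphabet, Bell, Chen and Hossain~\cite{BCH} showed that outputs in $\Gamma$ come from a map on a torus. The rank bound in Lemma~\ref{lem:finite} can also be deduced from Laurent's theorem~\cite{Laurent}, and Lemma~\ref{lem:product} is modelled on Rosenlicht's description of the units on a product of varieties. The exterior powers and groups in Lemmas~\ref{lem:group} and~\ref{lem:shorten} come from the theory of matrix semigroups~\cite{Okninski,HOPW,BS2}. What makes them work for trees is that these two lemmas do not need $M$ to be finitely generated.

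Two restrictions in Theorem~\ref{thm:main} cannot be dropped. The automata have no tests, and with a zero test one register computes the characteristic function of a non-regular language. The characteristic is zero, and over $\mathbb F_p(\tau)$ the bound on registers fails. Indeed, start one register at $\tau$, update it by $x\mapsto x^p$, and let a last letter select the output $x$ or $1-x$. The outputs lie in $\langle\tau,1-\tau\rangle$, but the multiplicative dimension is $2$.

We have given no upper bounds on complexity. The decision problem of Theorem~\ref{thm:effective} is at least Ackermann-hard: over $\Q$, the series $f^2+1$ takes its values in $\{0,1\}$ exactly when $f=0$, and testing this for polynomial automata is Ackermann-hard~\cite{BDSW}. For weighted automata much faster algorithms should exist. We do not know whether determinizability can be decided in polynomial time, even on words.

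\end{document}
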